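\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.}\ }

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Local boundedness without iteration]{Local boundedness without iteration for $p$-Laplace equations with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella and Sch\"affner proved that subsolutions of equations modelled on $\nabla\cdot(\lambda|\nabla u|^{p-2}\nabla u)=0$ are locally bounded from above if $\lambda\in L^s$ and $\lambda^{-1}\in L^t$ with $\frac1s+\frac1t<\frac p{d-1}$. We give a short proof of their theorem in its full range. It needs no iteration, no optimization of cut-off functions and no distinction of cases. Instead, a single truncated energy is shown to satisfy an ordinary differential inequality which forces it to vanish.
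\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with upper bounds for weak subsolutions of
\begin{equation}\label{eq}
\nabla\cdot a(x,\nabla u)=0\qquad\mbox{in $\Omega$}.
\end{equation}
Here $\Omega\subset\R^d$ is open, $d\geq2$, and $a:\Omega\times\R^d\to\R^d$ is a Carath\'eodory function, the model being $a(x,\xi)=\lambda(x)|\xi|^{p-2}\xi$ with $p>1$. As in \cite{BS23}, the ellipticity of $a$ is recorded by the two functions
\begin{equation}\label{def:lambdamu}
\lambda(x):=\inf_{\xi\neq0}\frac{a(x,\xi)\cdot\xi}{|\xi|^p},\qquad
\mu(x):=\sup_{\xi\neq0}\frac{|a(x,\xi)|^p}{(a(x,\xi)\cdot\xi)^{p-1}},
\end{equation}
which are assumed to be nonnegative. If $\mu$ and $\lambda^{-1}$ are bounded, local boundedness is classical \cite{LU68}. For linear equations with $\mu\in L^s$ and $\lambda^{-1}\in L^t$, it was obtained by Trudinger \cite{T71} when $\frac1s+\frac1t<\frac2d$, and by Bella and Sch\"affner \cite{BS21} when $\frac1s+\frac1t<\frac2{d-1}$. The latter authors then extended their result to all $p>1$. Our purpose is to give a simpler proof of this extension, which reads as follows.

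\begin{theorem}[{\cite[Theorem~1]{BS23}}]\label{T:1}
Let $d\geq2$, $p>1$, and suppose that $s\in[1,\infty]$ and $t\in(\frac1{p-1},\infty]$ satisfy
\begin{equation}\label{cond}
\frac1s+\frac1t<\frac p{d-1}.
\end{equation}
Assume that $a(\cdot,0)\equiv0$, $\mu\in L^s(\Omega)$ and $\lambda^{-1}\in L^t(\Omega)$. Then every weak subsolution of \eqref{eq} is locally bounded from above in $\Omega$.
\end{theorem}

\begin{remark}
The constant $\frac p{d-1}$ in \eqref{cond} cannot be increased. We do not revisit the counterexamples, for which we refer to \cite{FSS98}, \cite[Theorem~2]{BS23} and \cite{AAKT}.
\end{remark}

\begin{remark}
The proof in \cite{BS23} is a Moser iteration in a Sobolev norm. At every step the cut-off function is chosen by solving a minimization problem which depends on the current power of $u$, and the cases $s=1$ and $d=2$ are treated by a different argument. For functionals with $(p,q)$-growth, Hirsch and Sch\"affner \cite{HS21} combine the same minimization with De~Giorgi iteration. For linear symmetric equations in $d\geq3$, Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} recently recovered the range \eqref{cond} from a much more general theory of coarse ellipticity.
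\end{remark}

Theorem~\ref{T:1} is proved in Section~\ref{sec:proof}. After a normalization, the argument follows one function of one variable,
\[
I(r)=\int_{B_r}\bigl(\min\{u,3\}-(4-r)\bigr)_+\;a(x,\nabla u)\cdot\nabla u\,dx,\qquad 2\leq r\leq3.
\]
Its derivative is the sum of two nonnegative terms: an integral over the sphere $\partial B_r$, because the ball grows, and an integral over $B_r$, because the level $4-r$ drops. By the equation and the Sobolev inequality on $\partial B_r$, the first term controls the energy in $B_r$ weighted with a power larger than one of the truncation. The second term is the energy weighted with the power zero. H\"older's inequality then gives $I^{1-\beta}\lesssim I'$ for some $\beta>0$, on a fixed proportion of the radii. Hence $I(2)=0$ as soon as $I(3)$ is small, and this says that $u\leq2$ in $B_2$.

Several of the ideas involved are borrowed. That the Sobolev inequality on spheres is the way to pass from $d$ to $d-1$ is the insight of \cite{BS21}. Proving that an energy vanishes through a differential inequality in the radius is the local energy method for equations with absorption, see D\'iaz and V\'eron \cite{DV85}. Replacing De~Giorgi's iteration by a differential inequality in which level and radius move together goes back, to our knowledge, to Tilli \cite{Tilli} in the uniformly elliptic case. What we add is the choice of $I$. In our argument the Sobolev inequality is applied only to the boundary term of $I'$, so the dimension $d-1$ appears by itself and there is nothing left to optimize.

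\section{Local boundedness, proof of Theorem~\ref{T:1}}\label{sec:proof}

The assumptions of Theorem~\ref{T:1} are in force throughout this section. We write $S_r=\partial B_r$, denote conjugate exponents by $p'$ and $s'$, and understand suprema in the essential sense. The notion of subsolution is that of \cite{BS23}.

\begin{definition}
Let $H^{1,p}(\Omega,a)$ and $H_0^{1,p}(\Omega,a)$ be the completions of $C^1(\Omega)$ and $C^1_c(\Omega)$ in the norm $(\int_\Omega\lambda|\nabla u|^p+\mu|u|^p)^{1/p}$. A weak subsolution of \eqref{eq} is a function $u\in H^{1,p}(\Omega,a)$ such that
\begin{equation}\label{def:sub}
\int_\Omega a(x,\nabla u)\cdot\nabla\phi\leq0\qquad\mbox{for all $0\leq\phi\in H_0^{1,p}(\Omega,a)$}.
\end{equation}
\end{definition}

For a subsolution $u$ we set $e:=a(x,\nabla u)\cdot\nabla u$. From \eqref{def:lambdamu} and $a(\cdot,0)\equiv0$ we have, almost everywhere,
\begin{equation}\label{structure}
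\lambda|\nabla u|^p\leq e,\qquad |a(x,\nabla u)|\leq\mu^{\frac1p}e^{\frac1{p'}},\qquad 0<\lambda\leq\mu .
\end{equation}
Define $q\in(1,p]$ by $\frac1q=\frac1p(1+\frac1t)$. On a ball or a sphere $E$, H\"older's inequality gives
\begin{equation}\label{holder}
\|f\|_{L^q(E)}^p\leq\|\lambda^{-1}\|_{L^t(E)}\int_E\lambda|f|^p.
\end{equation}
In particular $u\in W^{1,q}_{\rm loc}(\Omega)$.

\begin{remark}\label{R:chain}
We only test with functions $\eta\,g(u)$, where $\eta\in C_c^1(\Omega)$, and $g$ is Lipschitz, $C^1$ outside a finite set, and satisfies $g(0)=0$. These belong to $H_0^{1,p}(\Omega,a)$, and $\nabla g(u)=g'(u)\nabla u$. Indeed, for $g\in C^1$ this follows by approximating $u$ with $C^1$ functions, using dominated convergence and $\lambda\leq\mu$. The general case follows by mollifying $g$, since $\nabla u=0$ a.e.\ on each level set of $u$.
\end{remark}

In terms of $q$, condition \eqref{cond} says that $\frac1q-\frac1{d-1}<\frac1{ps'}$. We can therefore fix $\theta\in(0,\infty)$ such that
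\begin{equation}\label{def:theta}
m:=(1+\theta)ps'\qquad\mbox{satisfies}\qquad\frac1m\geq\frac1q-\frac1{d-1}.
\end{equation}
If $m=\infty$, then $s=1$ and the inequality is strict. So in all cases the Sobolev--Poincar\'e inequality $\|v-\fint_{S_r}v\|_{L^m(S_r)}\leq c\|\nabla_{\!T}v\|_{L^q(S_r)}$ holds on the $(d-1)$-dimensional spheres $S_r$, $2\leq r\leq3$, where $\nabla_{\!T}$ is the tangential gradient; see e.g.\ \cite[Chapter~2]{Hebey}. Consequently,
\begin{equation}\label{sobolev}
\|v\|_{L^m(S_r)}\leq c\|\nabla_{\!T}v\|_{L^q(S_r)}\qquad\mbox{if $v\in W^{1,q}(S_r)$ vanishes on at least half of $S_r$}.
\end{equation}
This is the only way in which \eqref{cond} enters. Here and below, $c$ denotes positive finite constants which depend only on $d,p,s,t,\theta$.

We prove the following quantitative statement. For a ball $B$, let $\|f\|_{\underline L^\gamma(B)}:=(\fint_B|f|^\gamma)^{1/\gamma}$, with the usual meaning if $\gamma=\infty$, and let $\Lambda(B):=\|\mu\|_{\underline L^s(B)}\|\lambda^{-1}\|_{\underline L^t(B)}$. Note that $\Lambda(B)\geq1$ because $\lambda\leq\mu$.

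\begin{theorem}\label{T:est}
Every weak subsolution $u$ of \eqref{eq} satisfies, on every ball $B_R\subset\Omega$,
\begin{equation}\label{est:main}
\sup_{B_{R/2}}u\leq c\,\Lambda(B_R)^{\frac1{p\theta}}\biggl(\|\lambda^{-1}\|_{\underline L^t(B_R)}\fint_{B_R}\mu\,u_+^p\biggr)^{\frac1p}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:1}]
The right-hand side of \eqref{est:main} is finite, since $u\in H^{1,p}(\Omega,a)$.
\end{proof}

The equation is used only through two standard energy inequalities.

\begin{lemma}\label{L:energy}
Let $u$ be a weak subsolution of \eqref{eq} and $B_4\subset\Omega$. Then
\begin{equation}\label{cacc}
\int_{B_3\cap\{u>0\}}e\leq(2p)^p\int_{B_4}\mu\,u_+^p.
\end{equation}
Moreover, if $g$ is as in Remark~\ref{R:chain}, nondecreasing and zero on $(-\infty,0]$, then
\begin{equation}\label{flux}
\int_{B_r}g'(u)\,e\leq\int_{S_r}g(u)\,\mu^{\frac1p}e^{\frac1{p'}}\qquad\mbox{for a.e.\ $r\in(2,3)$}.
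\end{equation}
\end{lemma}

\begin{proof}
Take $0\leq\eta\in C_c^1(B_4)$ with $\eta=1$ in $B_3$ and $|\nabla\eta|\leq2$. By \eqref{structure} and Young's inequality, we have on $\{u>0\}$
\[
a(x,\nabla u)\cdot\nabla(\eta^pu_+)\geq\eta^pe-(\eta^pe)^{\frac1{p'}}\,p\,\mu^{\frac1p}u|\nabla\eta|\geq\tfrac1p\eta^pe-p^{p-1}\mu\,u^p|\nabla\eta|^p.
\]
The last term is integrable, so \eqref{def:sub} gives \eqref{cacc}. In particular, both integrands in \eqref{flux} belong to $L^1(B_3)$. Next, test with $\eta\,g(u)$, where now $\eta(x)=\int_{|x|}^\infty\zeta(r)\,dr$ and $0\leq\zeta\in C_c((2,3))$. By \eqref{structure} and Fubini's theorem,
\[
\int_2^3\zeta(r)\int_{B_r}g'(u)\,e\;dr=\int\eta\,g'(u)\,e\leq\int|\nabla\eta|\,g(u)\,|a(x,\nabla u)|\leq\int_2^3\zeta(r)\int_{S_r}g(u)\,\mu^{\frac1p}e^{\frac1{p'}}\,dr.
\]
Since $\zeta$ is arbitrary, \eqref{flux} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:est}]
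By translating, dilating and multiplying $a$ by a constant, we may assume that $B_R=B_4$ and $\|\lambda^{-1}\|_{\underline L^t(B_4)}=1$. Then $\Lambda:=\Lambda(B_4)=\|\mu\|_{\underline L^s(B_4)}$. For $K>0$, the function $u/K$ is a subsolution for the field $K^{1-p}a(x,K\xi)$, which has the same $\lambda$ and $\mu$. It is therefore enough to find $\kappa=\kappa(d,p,s,t,\theta)>0$ such that
\begin{equation}\label{small}
\int_{B_4}\mu\,u_+^p\leq\kappa\Lambda^{-\frac1\theta}
\end{equation}
implies $u\leq2$ a.e.\ in $B_2$. We assume \eqref{small}; the constants $c$ below do not depend on $\kappa$.

\step1 Choice of radii.

By \eqref{holder}, \eqref{small}, $\lambda\leq\mu$ and $\Lambda\geq1$, we have
\begin{equation}\label{L1}
\int_{B_4}u_+\leq c\kappa^{\frac1p}.
\end{equation}
By Fubini's theorem and Chebyshev's inequality, for a suitable $c$ each of the three bounds
\begin{equation}\label{good}
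\|\mu\|_{L^s(S_r)}\leq c\Lambda,\qquad\|\lambda^{-1}\|_{L^t(S_r)}\leq c,\qquad\int_{S_r}u_+\leq c\kappa^{\frac1p}
\end{equation}
fails only for a set of radii $r\in(2,3)$ of measure at most $\frac14$. Hence all three hold on a set $G\subset(2,3)$ with $|G|\geq\frac14$. If $\kappa$ is small, the last bound shows that $u\leq1$ on at least half of $S_r$ for all $r\in G$. After removing a null set from $G$, we may also assume that $u|_{S_r}\in W^{1,q}(S_r)$, and that \eqref{structure} and $|\nabla_{\!T}u|\leq|\nabla u|$ hold a.e.\ on $S_r$.

\step2 Estimate on a sphere.

Set $\e:=(1+\frac1p)\theta$ and $w_k:=(\min\{u,3\}-k)_+$. We claim that for a.e.\ $r\in G$ and all $k\in[1,2]$,
\begin{equation}\label{sphere}
\int_{B_r}w_k^{1+\e}e\leq c\Lambda^{\frac1p}\biggl(\int_{S_r}w_ke\biggr)^{1+\frac\theta p}.
\end{equation}
It suffices to prove this for each rational $k$: the remaining levels are obtained by monotone convergence along rationals $k_j\downarrow k$. Write $w=w_k$ and $v:=w^{1/p}(u-k)_+$. Because $w\leq(u-k)_+$, we have $w^\e\leq v^\theta$. We apply \eqref{flux} to $g(u)=w^{1+\e}(u-k)_+$, for which
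\[
g'(u)\geq w^{1+\e}\qquad\mbox{and}\qquad g(u)=w^{\frac1{p'}}\,v\,w^\e\leq w^{\frac1{p'}}v^{1+\theta}.
\]
H\"older's inequality with exponents $p'$, $ps$, $ps'$ gives
\[
\int_{B_r}w^{1+\e}e\leq\int_{S_r}(we)^{\frac1{p'}}\mu^{\frac1p}v^{1+\theta}\leq\biggl(\int_{S_r}we\biggr)^{\frac1{p'}}\|\mu\|_{L^s(S_r)}^{\frac1p}\|v\|_{L^m(S_r)}^{1+\theta}.
\]
The function $v$ is a Lipschitz function of $u$, vanishes on at least half of $S_r$, and satisfies $|\nabla_{\!T}v|\leq2w^{1/p}|\nabla u|$. Thus \eqref{sobolev}, \eqref{holder} and \eqref{structure} yield
\[
\|v\|_{L^m(S_r)}^p\leq c\|\lambda^{-1}\|_{L^t(S_r)}\int_{S_r}\lambda|\nabla_{\!T}v|^p\leq c\|\lambda^{-1}\|_{L^t(S_r)}\int_{S_r}we.
\]
The last two displays and \eqref{good} prove \eqref{sphere}.

\step3 The differential inequality.

Let $I(r):=\int_{B_r}w_{4-r}\,e$ for $r\in[2,3]$. Since $0\leq w_{4-r}\leq2\cdot\mathbf 1_{\{u>0\}}$, \eqref{cacc} and \eqref{small} give
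\begin{equation}\label{upper}
I(r)\leq c\kappa\Lambda^{-\frac1\theta}.
\end{equation}
For fixed $x$, the function $r\mapsto w_{4-r}(x)$ is Lipschitz on $[2,3]$, with derivative $\mathbf 1_{\{u(x)>4-r\}}$. By Fubini's theorem, $I$ is therefore absolutely continuous, and for a.e.\ $r$
\begin{equation}\label{derivative}
I'(r)=\int_{S_r}w_{4-r}\,e+\int_{B_r\cap\{u>4-r\}}e .
\end{equation}
Both terms on the right are nonnegative. H\"older's inequality, \eqref{sphere} with $k=4-r$, and \eqref{derivative} show that for a.e.\ $r\in G$
\[
I(r)^{1+\e}\leq\biggl(\int_{B_r}w_{4-r}^{1+\e}\,e\biggr)\biggl(\int_{B_r\cap\{u>4-r\}}e\biggr)^{\e}\leq c\Lambda^{\frac1p}\,I'(r)^{1+\e+\frac\theta p}.
\]
With $\beta:=\frac\theta p\,(1+\e+\frac\theta p)^{-1}\in(0,1)$, this reads
\[
I^{1-\beta}\leq c\Lambda^{\frac\beta\theta}I'\qquad\mbox{a.e.\ in $G$}.
\]
Suppose that $I(2)>0$. Then $I^\beta$ is nondecreasing and absolutely continuous, and $(I^\beta)'\geq c^{-1}\Lambda^{-\beta/\theta}$ a.e.\ in $G$. As $|G|\geq\frac14$, we obtain $I(3)\geq c^{-1}\Lambda^{-1/\theta}$, which contradicts \eqref{upper} if $\kappa$ is small.

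Hence $I(2)=0$, that is, $e=0$ a.e.\ in $B_2\cap\{u>2\}$. By \eqref{structure}, $(u-2)_+$ is then constant in $B_2$. By \eqref{L1}, this constant is zero if $\kappa$ is small.
\end{proof}

The proof of Theorem~\ref{T:1} is now complete. For comparison with the estimates in \cite{BS23}, we record how the weight can be removed from the right-hand side of \eqref{est:main} by the usual interpolation argument.

\begin{corollary}\label{C:est}
Let $s>1$ and $0<\gamma\leq ps'$. Every weak subsolution $u$ of \eqref{eq} satisfies, on every ball $B_R\subset\Omega$,
\[
\sup_{B_{R/2}}u\leq c\,\Lambda(B_R)^{\frac{s'}\gamma(1+\frac1\theta)}\|u_+\|_{\underline L^\gamma(B_R)},
\]
where $c$ also depends on $\gamma$.
\end{corollary}

\begin{proof}
Let $R=1$, $\ell:=ps'$ and $Z(\rho):=\sup_{B_\rho}u_+$. By Theorem~\ref{T:1}, $Z$ is bounded on $[\frac12,\frac34]$. For $\frac12\leq\rho<\sigma\leq\frac34$ and $x\in B_\rho$, apply \eqref{est:main} and H\"older's inequality on $B_{\sigma-\rho}(x)$, and note that $\Lambda(B_{\sigma-\rho}(x))\leq(\sigma-\rho)^{-d(\frac1s+\frac1t)}\Lambda(B_1)$. With some $b=b(d,p,s,t,\theta)>0$, this gives
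\[
Z(\rho)\leq c\,\frac{\Lambda(B_1)^{\frac1p(1+\frac1\theta)}}{(\sigma-\rho)^{b}}\,Z(\sigma)^{1-\frac\gamma\ell}\|u_+\|_{L^\gamma(B_1)}^{\frac\gamma\ell}
\leq\frac12Z(\sigma)+c\,\frac{\Lambda(B_1)^{\frac{s'}\gamma(1+\frac1\theta)}}{(\sigma-\rho)^{b\ell/\gamma}}\|u_+\|_{L^\gamma(B_1)}.
\]
By \cite[Lemma~6.1]{Giusti}, a bounded nonnegative function on $[\frac12,\frac34]$ with $Z(\rho)\leq\frac12Z(\sigma)+A(\sigma-\rho)^{-\alpha}$ for all $\rho<\sigma$ satisfies $Z(\frac12)\leq c(\alpha)A$. The claim follows.
\end{proof}

\begin{remark}
Let $\delta_0:=\frac1{d-1}-\frac1p(\frac1s+\frac1t)$. If $q<d-1$, then equality can be chosen in \eqref{def:theta}, and the power of $\Lambda(B_R)$ in Corollary~\ref{C:est} becomes $\frac1{\gamma p\delta_0}$. If $q=d-1$, every $\theta$ is allowed and the power is $(1+\frac1\theta)\frac1{\gamma p\delta_0}$. In both cases the choice $\gamma=q$ recovers the estimate of \cite[Theorem~3]{BS23}, which has a power at least $\frac1{p\delta_0}$ and the $W^{1,q}$-norm of $u_+$ on the right-hand side. If $q>d-1$, the maximum principle gives a bound by the $W^{1,q}$-norm which is independent of $\Lambda(B_R)$, as observed in \cite{BS23}.
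\end{remark}

\end{document}
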